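\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qusn}[thm]{Question}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Finite covers of $3$--manifolds with non-fibred faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an irreducible $3$--manifold with empty or toral boundary, unless it is a graph manifold, has finite covers whose Thurston norm balls have arbitrarily many non-fibred top-dimensional faces. This answers a question in the problem list of Aschenbrenner, Friedl and Wilton. The faces can be made to survive in all further covers of bounded degree or bounded derived length. They are detected by a norm-reducing Dehn surgery and a cut-and-paste argument, following Gabai and Ni.
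\end{abstract}

\section{Introduction}

The fibrations of a $3$--manifold over the circle are organized by certain top-dimensional faces of its Thurston norm ball. Passing to a finite cover is known to create such fibred faces. Here we show that it can also create faces which carry no fibration at all. Unless we say otherwise, $3$--manifolds are compact, connected and oriented, and their boundary is a possibly empty union of tori. The word \emph{face} always means a top-dimensional face of the Thurston norm ball.

\begin{thm}\label{Main}
Let $M$ be an irreducible $3$--manifold which is not a graph manifold, and let $n$ be a positive integer. Then $M$ has a finite cover $X$ with at least $n$ non-fibred faces.

Moreover, given a positive integer $d$, one can choose $X$ with the following property. If $X'\to X$ is a cover of degree at most $d$, and $X''\to X'$ is a finite regular cover whose deck group is solvable of derived length at most $d$, then $X''$ also has at least $n$ non-fibred faces.
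\end{thm}

\begin{cor}
Let $M$ be an irreducible $3$--manifold.

1) If $M$ is not a graph manifold, then for every $n$ some finite cover of $M$ has at least $n$ fibred faces and at least $n$ non-fibred faces.

2) Suppose that $M$ fibres over the circle, with fibre of negative Euler characteristic. Then $M$ is a graph manifold if and only if all faces of all finite covers of $M$ are fibred.
\end{cor}
\begin{proof}
In 1), $M$ has a finite cover with at least $n$ fibred faces \cite{Ag1,AFW}. Pull-back multiplies the norm by the degree, so distinct fibred faces give distinct fibred faces in every further cover. Now apply Theorem~\ref{Main} to this cover.

In 2), one implication is Theorem~\ref{Main}. For the other, a class on a graph manifold is fibred exactly when its restriction to each Seifert piece is fibred \cite[Theorem~4.2]{EN}. If there is a fibred class, this excludes only finitely many proper subspaces, so every face is fibred.
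\end{proof}

Theorem~\ref{Main} gives a positive answer to the following question, which we paraphrase from the chapter of open problems in \cite{AFW}.

\begin{qusn}
Does every irreducible $3$--manifold which is not a graph manifold have a finite cover with a non-fibred face?
\end{qusn}

The corresponding question for fibred faces is well understood. Dunfield and Ramakrishnan \cite{DR}, and then Long and Reid \cite{LR}, found towers of covers in which the number of fibred faces is unbounded. Agol \cite{Ag1} proved that if $\pi_1(M)$ is virtually RFRS, then every nonzero class pulls back, in some finite cover, to the closure of a fibred cone. By \cite{Ag2,Wi,PW} this applies to all the manifolds in Theorem~\ref{Main}. Their groups are also large, so their covers have many non-fibred \emph{classes}. But the classes so obtained lie in proper subspaces, which may well be contained in the walls between fibred cones. The difficulty is to produce an \emph{open} set of non-fibred classes. We know of no earlier general construction of such a set, even for closed hyperbolic manifolds.

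Our open sets come from the next theorem.

\begin{thm}\label{Annulus}
Let $X$ be an irreducible $3$--manifold, and let $S\subset\mathrm{int}(X)$ be a closed oriented surface which is norm minimizing in $H_2(X,\partial X)$ and whose components have genus at least two. Let $A\subset X$ be an embedded annulus with $A\cap S=\partial A=c_1\cup c_2$. Assume that

1) $c_1,c_2$ are essential curves on different components $S_1,S_2$ of $S$;

2) $A$ meets both $S_1$ and $S_2$ from the negative side;

3) the core of $A$ is zero in $H_1(X;\mathbb Q)$.

\noindent Then $[S]$ does not lie in the closure of any fibred cone.
\end{thm}

The proof takes two ideas from Ni's paper \cite{Ni}, where they are developed from the work of Gabai \cite{G2,G3}. The first is that a knot with a norm-reducing surgery can be moved off a fibre. We use it through the observation that, for a null-homologous knot, reduction of the norm is an open condition on the class. The second is the cut-and-paste argument of \cite[Lemma~3.6]{Ni}: if the norm is additive, then the oriented sum of two surfaces falls into parallel copies of a fibre, and this restricts the annuli in its complement.

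To find $S$ and $A$ in a finite cover, we build several closed quasi-Fuchsian surfaces through one null-homologous closed geodesic. They are assembled from the surfaces of Kahn--Markovic \cite{KM} and Cooper--Futer \cite{CF}. Taking boundary components of a convex union of immersed surfaces is a method of Baker and Cooper \cite{BC}. Prescribing a feature of a finite cover by an immersed $2$--complex and a virtual retraction is the strategy of Sun \cite{Sun}.

\begin{rem}
By Agol's theorem, the classes $[S]$ that we construct do reach the closure of a fibred cone in some further cover. So condition 3) cannot be dropped from Theorem~\ref{Annulus}. The proof of Theorem~\ref{Main} shows that, as $X$ ranges over the finite covers of $M$, neither the degree nor the derived length of that further cover can be bounded.
\end{rem}

\begin{rem}
We do not claim that $X\to M$ is regular. Nor do we decide whether $M$ always has some other finite cover in which every face is fibred.
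\end{rem}

Section~2 lists the results that we quote. Section~3 proves Theorem~\ref{Annulus}. Section~4 constructs surfaces through a given geodesic, and Section~5 combines the two to prove Theorem~\ref{Main}.

\section{Preliminaries on norms and Kleinian groups}

For a compact oriented surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. The Thurston norm $x=x_X$ is the seminorm on $H_2(X,\partial X;\mathbb R)$ obtained by minimizing $\chi_-$ over embedded representatives of integral classes. It is the maximum of finitely many linear functions \cite{T}. When $x\not\equiv0$, a \emph{cone} will mean the open cone over a face. The norm is linear on the closure of each cone, and these closures cover $H_2(X,\partial X;\mathbb R)$. Each cone is invariant under adding classes of norm zero. If $p$ is a finite cover, then $x(p^*\phi)=\deg(p)\,x(\phi)$ \cite[Corollary~6.13]{G1}.

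\begin{thm}[Thurston \cite{T}]\label{Thurston}
Let $X$ be irreducible, with $x\not\equiv0$. Fibres are norm minimizing, and their classes are exactly the primitive integral classes in a union of cones, called the fibred cones. Suppose that a norm minimizing surface represents a class in a fibred cone, and that all its components have negative Euler characteristic. Then it is isotopic to a union of coherently oriented fibres of one fibration.
\end{thm}

\begin{thm}[{Ni \cite[Theorem~1.4]{Ni}}]\label{NiThm}
Let $K$ be a knot in $X$ with exterior $E$, let $T=\partial\mathrm{Nd}(K)$, and let $Y$ be obtained by a nontrivial surgery on $K$. Suppose that the image of $\theta\in H_2(E,\partial E-T)$ in $X$ is the class of a fibre $F$. If the image of $\theta$ in $Y$ has norm smaller than $x_X([F])$, then $K$ is isotopic to a curve on $F$.
\end{thm}

We only need the consequence that $K$ misses some fibre. This is \cite[Lemma~5.1]{Ni}, and it rests on \cite[Corollary~2.4]{G2}.

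Let $\Gamma<\mathrm{PSL}_2(\mathbb C)$ be a torsion-free lattice. A subgroup $Q$ has limit set $\Lambda(Q)$ and domain of discontinuity $\Omega(Q)=S^2-\Lambda(Q)$. It is \emph{convex cocompact} if $(\mathbb H^3\cup\Omega(Q))/Q$ is compact. In that case its limit points are conical, so none of them is fixed by a parabolic element of $\Gamma$. By a \emph{quasi-Fuchsian group} we mean a convex cocompact group isomorphic to the fundamental group of a closed orientable surface of genus at least two. Its limit set is a Jordan curve, and it preserves each of the two complementary discs.

\begin{thm}\label{Facts}
The following hold for $\Gamma$.

1) {\rm\cite{Ag0,CG,Ca}} A finitely generated subgroup with no parabolics and with nonempty domain of discontinuity is convex cocompact.

2) {\rm\cite{SS}} If $Q,R$ are convex cocompact subgroups, then so is $Q\cap R$, and $\Lambda(Q\cap R)=\Lambda(Q)\cap\Lambda(R)$.

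3) {\rm\cite{Ag2,Wi,HW,CDW}} A convex cocompact subgroup is separable, and is a retract of a finite index subgroup of $\Gamma$.

4) {\rm\cite{KM}, \cite[Theorem~1.1]{CF}} Any two disjoint closed round discs in $S^2$ are separated by the limit set of a quasi-Fuchsian subgroup of $\Gamma$.
\end{thm}

Finally, the next statement follows from the efficiency of the JSJ decomposition \cite[Theorem~A]{WZ}, applied to the double when there is boundary.

\begin{thm}\label{Efficient}
Let $N$ be a hyperbolic JSJ piece of an irreducible $3$--manifold $M$. Every connected finite cover of $N$ occurs as a component of the preimage of $N$ in some finite cover of $M$.
\end{thm}

\section{Annuli in fibred manifolds}

This section is devoted to Theorem~\ref{Annulus}, and we keep its notation. A compression would lower $\chi_-(S)$, so $S$ is incompressible and its components are $\pi_1$--injective. Suppose, for a contradiction, that $[S]$ lies in the closure of a fibred cone $\mathcal C$.

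\begin{lem}\label{GoodFibre}
There is a fibre $F$ with $[F]\in\mathcal C$ which is disjoint from $A$ and transverse to $S$, such that no circle of $F\cap S$ bounds a disc in $F$ or in $S$.
\end{lem}
\begin{proof}
Let $K$ be the core of $A$. Choose its exterior $E$ to contain $S$, and let $T=\partial\mathrm{Nd}(K)$. Every class in $H_2(X,\partial X)$ has intersection number zero with $K$, by condition 3). Hence inclusion induces an isomorphism
$$H_2(E,\partial E-T)\cong H_2(X,\partial X).$$
Let $Y$ be the result of surgery on $K$ along the framing given by $A$. Using this isomorphism and the inclusion $E\subset Y$, we regard $x_Y$ as a seminorm on $H_2(X,\partial X;\mathbb R)$.

Half of $A\cap E$, capped off in the new solid torus, is a compressing disc for $S$ in $Y$ with boundary $c_1$. Therefore
$$x_Y([S])\le\chi_-(S)-2<x_X([S]).$$
Both seminorms are continuous and homogeneous, so there is a primitive integral class $\phi\in\mathcal C$ with $x_Y(\phi)<x_X(\phi)$. By Theorem~\ref{NiThm}, $\phi$ is represented by a fibre $F$ disjoint from $K$. A regular neighbourhood of $A$ is a tubular neighbourhood of $K$, so we may isotope $F$ off $A$. Then make $F$ transverse to $S$.

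Both surfaces are $\pi_1$--injective, so a circle of $F\cap S$ bounds a disc in one of them if and only if it does in the other. If there is such a circle, choose one bounding an innermost disc $D\subset S$. The curves $c_i$ are essential and miss $\partial D$, so $D$ misses $A$. Replace the disc that $\partial D$ bounds in $F$ by a push-off of $D$. Since $X$ is irreducible, the new surface is isotopic to $F$. It still misses $A$, and it has fewer circles of intersection with $S$. Repeating this proves the lemma.
\end{proof}

Fix a positive integer $s$. Take a collar $S\times[1,s]$ on the positive side of $S=S\times1$, so thin that $F$ meets it in $(F\cap S)\times[1,s]$. Let $P$ be obtained by oriented cut-and-paste from $F$ and the $s$ surfaces $S\times j$, $j=1,\dots,s$. Put
$$c_i^j=c_i\times j,\qquad \widehat A=A\cup\big((c_1\cup c_2)\times[1,s]\big).$$
The annulus $\widehat A$ misses $F$, and it meets $P$ exactly in the curves $c_i^j$. Let $P'$ be the union of the components of $P$ with negative Euler characteristic.

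\begin{lem}\label{Fibres}
$P'$ is a union of coherently oriented fibres of a fibration of $X$.
\end{lem}
\begin{proof}
No piece of $F$ or $S$ cut along $F\cap S$ is a disc. So every component of $P$ has $\chi\le0$, and
$$\chi_-(P')=-\chi(P)=x([F])+s\,x([S]).$$
The class $[P]=[F]+s[S]$ lies in $\mathcal C$, and $x$ is linear on the closure of $\mathcal C$. Hence the right hand side equals $x([P])$. The components of $P-P'$ are tori and annuli, so $[P]-[P']$ has norm zero. Thus $[P']\in\mathcal C$ and $P'$ is norm minimizing. Apply Theorem~\ref{Thurston}.
\end{proof}

\begin{lem}\label{Middle}
There is an integer $m$, independent of $s$, such that the following hold whenever $m<j\le s-m$.

1) The curves $c_1^j$ and $c_2^j$ lie in $P'$.

2) The curve $c_1^j$ does not cobound an annulus in $P$ with any curve $c_2^l$.
\end{lem}
\begin{proof}
Fix $i\in\{1,2\}$ and a side of $c_i$ in $S_i$. Let $R$ be the component on that side of $S_i$ cut along $c_i$. Base $\pi_1(R)$ on the corresponding copy of $c_i$. This group is free and nonabelian, so its commutator subgroup contains an element which is not a power of $c_i$. Represent it by a loop $\ell$ which is transverse to $F$ and lies in $\mathrm{int}(R)$ except for its base point. Then $\ell\cdot F=0$. The centralizer of $c_i$ in $\pi_1(S_i)$ is $\gen{c_i}$, so $\ell$ does not commute with $c_i$ in $\pi_1(X)$. We obtain four loops in this way. Let $m$ be the largest number of points in which one of them meets $F$.

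Start on $c_i^j$ and follow $\ell$ inside $P$. Each time $\ell$ crosses $F$, the surface $P$ passes from one copy of $S_i$ to an adjacent copy, upwards or downwards according to the sign of the crossing. As $m<j\le s-m$, we never run out of copies. As $\ell\cdot F=0$, we return to the starting point. This gives a loop $\ell^j\subset P$ in the collar of $S_i$ which projects to $\ell$. It meets $\widehat A$ only at its base point, and it does not commute with $c_i^j$ in $\pi_1(X)$.

In particular the component of $P$ containing $c_i^j$ is neither a torus nor an annulus, which proves 1). An annulus as in 2) would contain one of the two loops based on $c_1^j$, since these start on opposite sides of $c_1^j$. That loop would then commute with $c_1^j$. This proves 2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Annulus}]
Take $s=3m+1$. Let $F'\times\mathbb R$ be the infinite cyclic cover of $X$ given by the fibration in Lemma~\ref{Fibres}. The preimage of $P'$ is a discrete family of level surfaces, all co-oriented upwards. By condition 3), $\widehat A$ lifts to this cover. The lift of $K$ lies between two consecutive level surfaces of the family.

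Travel along $\widehat A$ from $K$ towards either end. By condition 2), every crossing with $P'$ is positive. So, in either direction, the $r$th curve of $\widehat A\cap P'$ lifts to the $r$th level surface above the lift of $K$.

By Lemma~\ref{Middle}, $c_1^{m+1}$ lies in $P'$. It is the $r$th curve in its direction, for some $r\le m+1$. In the other direction there are at least $s-2m=m+1$ curves of $\widehat A\cap P'$. Let $c_2^l$ be the $r$th one. The lifts of $c_1^{m+1}$ and $c_2^l$ are disjoint essential curves on the same level surface. They are freely homotopic in $F'\times\mathbb R$, hence in that surface, so they cobound an annulus there. The level surface projects homeomorphically to a component of $P'$. This contradicts Lemma~\ref{Middle}.
\end{proof}

\section{Surfaces through a closed geodesic}

Throughout this section, all groups are subgroups of a torsion-free lattice $\Gamma$. Our goal is Proposition~\ref{Surface}. Lemma~\ref{PingPong} is a form of the Klein--Maskit combination theorem \cite{Ma}, and Lemma~\ref{Join} is a variant of the virtual amalgamation theorems of Gitik \cite{Gi} and Baker--Cooper \cite{BC}. We give the proofs because we have to control the limit sets.

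We repeatedly use the following remark. If $C<H$, if $O\subset\Omega(C)$ is open, and if $hO\cap O=\emptyset$ for all $h\in H-C$, then $O\subset\Omega(H)$.

\begin{lem}\label{Precise}
Let $C<Q$ be convex cocompact, and let $B\subset\Omega(Q)$ be a $C$--invariant set with $B/C$ compact. Then there is a finite index subgroup $Q'<Q$ containing $C$ such that $qB\cap B=\emptyset$ for all $q\in Q'-C$.
\end{lem}
\begin{proof}
Write $B=CZ$ with $Z$ compact. Only finitely many $q\in Q$ satisfy $qZ\cap Z\ne\emptyset$. Since $C$ is separable, we can choose $Q'\supset C$ to avoid those which are not in $C$.
\end{proof}

\begin{lem}\label{PingPong}
Let $Q_0,\dots,Q_k$ be convex cocompact groups containing a convex cocompact group $C$. Let $U_0,\dots,U_k\subset\Omega(C)$ be $C$--invariant open sets whose closures in $\Omega(C)$ are pairwise disjoint. Suppose that $O=\Omega(C)-\bigcup\overline U_j$ is nonempty. Put $B_j=\Omega(C)-U_j$, and suppose that
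$$qB_j\subset U_j\qquad\text{for all }q\in Q_j-C.$$
Then $H=\gen{Q_0,\dots,Q_k}$ is the free product of the $Q_j$ amalgamated over $C$. It is convex cocompact, and $O\subset\Omega(H)$.
\end{lem}
\begin{proof}
Consider a reduced word $h=q_1\cdots q_r$, where $q_t\in Q_{j_t}-C$ and consecutive indices $j_t$ are different. Since $U_i\subset B_j$ for $i\ne j$, induction gives
\begin{equation}\label{Word}
hB_{j_r}\subset U_{j_1}.
\end{equation}
In particular $hO\cap O=\emptyset$. So $H$ is the amalgamated product and $O\subset\Omega(H)$.

By Theorem~\ref{Facts}, it remains to exclude parabolics. A parabolic element is not conjugate into any $Q_j$, so it is conjugate to a reduced word $h$ with $j_1\ne j_r$. For $z\in O$ and $t\ge1$, we have $h^tz\in U_{j_1}$ and $h^{-t}z\in U_{j_r}$. Both sequences converge to the fixed point of $h$. The closures of $U_{j_1}$ and $U_{j_r}$ can meet only in $\Lambda(C)$. But $\Lambda(C)$ contains no parabolic fixed point.
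\end{proof}

\begin{lem}\label{Join}
Let $Q,R$ be convex cocompact, and let $Z\subset\Omega(Q)\cap\Omega(R)$ be nonempty and compact. There are finite index subgroups $Q'<Q$ and $R'<R$, both containing $Q\cap R$, such that $\gen{Q',R'}$ is convex cocompact and $Z\subset\Omega(\gen{Q',R'})$.
\end{lem}
\begin{proof}
Let $C=Q\cap R$. By Theorem~\ref{Facts}, $\Omega(C)/C$ is compact, and the images in it of $\Lambda(Q)-\Lambda(C)$, $\Lambda(R)-\Lambda(C)$ and $Z$ are pairwise disjoint compact sets. Choose open neighbourhoods of the first two whose closures are disjoint from each other and from the third. Let $U_Q,U_R\subset\Omega(C)$ be their preimages.

The set $B_Q=\Omega(C)-U_Q$ lies in $\Omega(Q)$, and $B_Q/C$ is compact. Let $Q'$ be given by Lemma~\ref{Precise}. For $q\in Q'-C$ we have
$$qB_Q\subset\Omega(Q)-B_Q\subset U_Q.$$
Choose $R'$ in the same way, and apply Lemma~\ref{PingPong}.
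\end{proof}

Let $g\in\Gamma$ be loxodromic. Then $\Omega(\gen g)/\gen g$ is a torus. A \emph{$g$--strip} is a connected subset of $\Omega(\gen g)$ which is the full preimage of the interior of an embedded closed annulus in this torus. The complement of a $g$--strip in $\Omega(\gen g)$ is the preimage of a parallel closed annulus, so it is also connected.

\begin{prop}\label{Surface}
Let $U$ be a $g$--strip and $B=\Omega(\gen g)-U$. There is a quasi-Fuchsian group $\Sigma<\Gamma$ containing $g$ such that $B\subset\Omega(\Sigma)$ and $\sigma B\subset U$ for all $\sigma\in\Sigma-\gen g$.
\end{prop}
\begin{proof}
{\bf Step 1.} \emph{A chain of surfaces along $U$.} Following a path in $U$ from a point to its $g$--translate, choose small round circles $\gamma_1,\dots,\gamma_r$ such that $\gamma_i$ crosses $\gamma_{i+1}$ and $\gamma_r$ crosses $g\gamma_1$. We take them so small that $\gamma_i$ lies in the interior of a closed round disc $D_i\subset U$ whose $\gen g$--translates are pairwise disjoint.

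By Theorem~\ref{Facts}, there is a quasi-Fuchsian group $\Sigma_i$ whose limit set $\Lambda_i$ is an essential curve in an arbitrarily thin annulus around $\gamma_i$. If the annuli are thin enough, then $\Lambda_i\subset\mathrm{int}(D_i)$, $\Lambda_i$ meets $\Lambda_{i+1}$, and $\Lambda_r$ meets $g\Lambda_1$. Hence
$$\Lambda^*=\bigcup_{t\in\mathbb Z}\ \bigcup_{i=1}^r g^t\Lambda_i$$
is connected.

{\bf Step 2.} \emph{Adjoining $g$.} Apply Lemma~\ref{Precise} with $C$ trivial. After passing to a finite index subgroup, we may assume that every nontrivial element of $\Sigma_i$ maps $S^2-\mathrm{int}(D_i)$ into $\mathrm{int}(D_i)$. Now apply Lemma~\ref{PingPong}, again with $C$ trivial, to $\Sigma_i$ and $\gen g$. The two open sets are $\mathrm{int}(D_i)$ and the complement of a slightly larger closed disc. We find that $K_i=\Sigma_i*\gen g$ is convex cocompact.

The open set $\Omega(\gen g)-\bigcup_t g^tD_i$ is $g$--invariant and contains $B$. Writing an element of $K_i-\gen g$ as a reduced word, we see that it maps this set into some $g^tD_i$. Thus $B\subset\Omega(K_i)$.

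{\bf Step 3.} \emph{Joining the groups.} Choose a compact set $Z$ with $\gen gZ=B$. Apply Lemma~\ref{Join} to $K_1$ and $K_2$, then to the resulting group and $K_3$, and so on. At each stage both groups contain $g$, so the new group does too. We end with a convex cocompact group which contains $g$ and a finite index subgroup $\Sigma_i'$ of each $\Sigma_i$. Its domain of discontinuity contains $Z$, hence $B$.

Let $L$ be its subgroup generated by $g$ and the $\Sigma'_i$. Then $B\subset\Omega(L)$, and $L$ is convex cocompact by Theorem~\ref{Facts}. The limit set $\Lambda(L)$ is the closure of $L\Lambda^*$. It is connected, because $h\Lambda^*$ meets $\Lambda^*$ whenever $h=g$ or $h\in\Sigma_i'$.

{\bf Step 4.} \emph{The surface.} Let $\Omega_*$ be the component of $\Omega(L)$ containing $B$, and let $\Sigma$ be its stabilizer in $L$. Then $g\in\Sigma$. Since $\Lambda(L)$ is connected, $\Omega_*$ is simply connected. So $\Sigma$ is the fundamental group of $\Omega_*/\Sigma$, which is a component of the closed orientable surface $\Omega(L)/L$. As $\Sigma$ is infinite and has no parabolics, this surface has genus at least two. By Theorem~\ref{Facts}, $\Sigma$ is quasi-Fuchsian.

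Finally, use Lemma~\ref{Precise} with $C=\gen g$ to replace $\Sigma$ by a finite index subgroup. Then $\sigma B\subset\Omega(\Sigma)-B\subset U$ for all $\sigma\in\Sigma-\gen g$.
\end{proof}

\section{Covers with non-fibred faces}

We now prove Theorem~\ref{Main}. Fix $M$, $n$ and $d$, and choose $k\ge2$ with $2^{k-2}\ge n$. By geometrization, $M$ has a hyperbolic JSJ piece $N$, possibly $M$ itself. Identify $\pi_1(N)$ with a lattice $\Gamma$.

For a group $G$, let $G_0$ be the subgroup generated by all $d!$--th powers, and put $G_{i+1}=[G_i,G_i]$. The next lemma is the usual construction of a thickened grope.

\begin{lem}\label{Grope}
For every $i\ge0$ there are a handlebody $V$ and a simple closed curve $c\subset\partial V$ which represents a nontrivial element of $\pi_1(V)_i$.
\end{lem}
\begin{proof}
For $i=0$, take a curve winding $d!$ times around a solid torus. Given a pair for $i$, take two copies $(V',c')$ and $(V'',c'')$ of it. Let $R$ be a once-punctured torus, and let $a,b\subset R$ be simple closed curves meeting once. Glue $V'$ and $V''$ to $R\times[0,1]$ along annuli, identifying $c'$ with $a\times0$ and $c''$ with $b\times1$. The resulting manifold $V$ is irreducible, and $\pi_1(V)=\pi_1(V')*\pi_1(V'')$ is free. So $V$ is a handlebody. The curve $\partial R\times\frac12$ represents $[c',c'']$, which is a nontrivial element of $\pi_1(V)_{i+1}$.
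\end{proof}

Take $(V,c)$ as in Lemma~\ref{Grope} with $i=d+1$. Inside a quasi-Fuchsian subgroup of $\Gamma$, choose a free subgroup $G$ whose rank is the genus of $V$. It is convex cocompact, and $(\mathbb H^3\cup\Omega(G))/G$ is a handlebody, which we identify with $V$.

Let $B_0\subset\Omega(G)$ be a component of the preimage of a closed annular neighbourhood of $c$. Its stabilizer in $G$ is generated by a loxodromic element $g$ representing $c$, so
\begin{equation}\label{Deep}
g\in G_{d+1}.
\end{equation}
Put $U_0=\Omega(\gen g)-B_0$. Every element of $G-\gen g$ maps $B_0$ into $U_0$. Choose $k$ parallel $g$--strips $U_1,\dots,U_k$ whose closures in $\Omega(\gen g)$ are disjoint and lie in $\mathrm{int}(B_0)$. Put $B_j=\Omega(\gen g)-U_j$, and let $\Sigma_j$ be the group given by Proposition~\ref{Surface} for $U_j$. By Lemma~\ref{PingPong},
$$H=\gen{G,\Sigma_1,\dots,\Sigma_k}$$
is convex cocompact, and it is the free product of these groups amalgamated over $\gen g$. Let $W=(\mathbb H^3\cup\Omega(H))/H$. This is a compact $3$--manifold with boundary of higher genus.

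\begin{lem}\label{Core}
There are distinct components $S_1,\dots,S_k$ of $\partial W$, with $\pi_1(S_j)=\Sigma_j$, and simple closed curves $c_j\subset S_j$ representing $g$. The curves $c_1,c_2$ cobound a properly embedded annulus $A\subset W$.
\end{lem}
\begin{proof}
For $j\ge1$, let $\Omega_j$ be the component of $\Omega(\Sigma_j)$ which does not contain $B_j$. Then $\Omega_j\subset U_j$. We claim that $h\Omega_i\cap\Omega_j=\emptyset$ for $h\in H$, unless $i=j$ and $h\in\Sigma_j$.

We may multiply $h$ by $\Sigma_j$ on the left and by $\Sigma_i$ on the right. So we may assume that either $h=1$ and $i\ne j$, or $h$ is a reduced word with $j_1\ne j$ and $j_r\ne i$. The first case is clear. In the second, $\Omega_i\subset B_{j_r}$, so (\ref{Word}) gives $h\Omega_i\subset U_{j_1}$, which misses $U_j$. This proves the claim. It follows that $\Omega_j\subset\Omega(H)$, and that the closed surfaces $S_j=\Omega_j/\Sigma_j$ are distinct components of $\partial W$.

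The annulus $B_j/\gen g$ embeds in the other boundary component of the product $(\mathbb H^3\cup\Omega(\Sigma_j))/\Sigma_j$. So $g$ is represented by a simple closed curve on that component, and hence by a simple closed curve $c_j$ on $S_j$. The curves $c_1,c_2$ are freely homotopic in $W$ and lie on different boundary components. The Annulus Theorem \cite[VIII.13]{J} gives an embedded annulus between them.
\end{proof}

Regard $W$ as a compact neighbourhood of the convex core of $\mathbb H^3/H$. By Theorem~\ref{Facts}, there is a finite index subgroup $\Gamma'<\Gamma$ with a retraction $\Gamma'\to H$. Since $H$ is separable, we may shrink $\Gamma'$, keeping $H<\Gamma'$, so that $W$ embeds in the interior of the corresponding cover $N'$ of $N$ \cite{Sc}. By Theorem~\ref{Efficient}, there is a finite cover $X$ of $M$ with
$$W\subset N'\subset X.$$
The manifold $X$ is irreducible, and $\partial X$ and $\partial N'$ are incompressible in it.

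Co-orient each $S_j$ out of $W$. For a sequence of signs $\epsilon=(\epsilon_1,\dots,\epsilon_k)$ with $\epsilon_1=\epsilon_2=1$, let $S^\epsilon=\epsilon_1S_1\cup\dots\cup\epsilon_kS_k$.

\begin{lem}\label{Taut}
Each $S^\epsilon$ is norm minimizing in $H_2(X,\partial X)$.
\end{lem}
\begin{proof}
Represent the free group $G$ as a Fuchsian Schottky group, and let $\lambda>0$ be the translation length of $g$. For each $j$, choose a Fuchsian representation of $\Sigma_j$ in which $g$ has translation length $\lambda$ and whose Euler number on $\epsilon_j[S_j]$ is $|\chi(S_j)|$. Hyperbolic elements of equal translation length are conjugate in $\mathrm{PSL}_2(\mathbb R)$. So, after conjugation, these representations agree on $g$ and define a representation of $H$. Compose it with the retraction $\Gamma'\to H$, and let $e\in H^2(N';\mathbb Z)$ be the Euler class of the result. Then $\langle e,[S^\epsilon]\rangle=\chi_-(S^\epsilon)$. By the Milnor--Wood inequality \cite{Wo},
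$$|\langle e,[Z]\rangle|\le\chi_-(Z)$$
for every closed oriented surface $Z\subset N'$. In particular $e$ vanishes on the boundary tori of $N'$.

Let $Z_0\subset X$ be a norm minimizing surface representing $[S^\epsilon]$. We may assume that it is incompressible, has no sphere or disc components, and meets $\partial N'$ in curves which are essential both in $Z_0$ and in $\partial N'$. Then $Z_1=Z_0\cap N'$ has no sphere or disc components, and $\chi_-(Z_1)\le\chi_-(Z_0)$. It represents $[S^\epsilon]$ in $H_2(N',\partial N')$, so its boundary is null-homologous on each boundary torus.

Joining adjacent oppositely oriented boundary curves by annuli, we obtain a closed surface $Z\subset N'$ with $\chi_-(Z)=\chi_-(Z_1)$. In $H_2(N')$, the class $[Z]$ differs from $[S^\epsilon]$ by a combination of boundary tori. Hence
$$\chi_-(S^\epsilon)=\langle e,[Z]\rangle\le\chi_-(Z)\le\chi_-(Z_0).\qedhere$$
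\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $X''\to X'\to X$ be as in the statement. Both covers may be trivial, so this includes the case $X''=X$. Write $p\colon X''\to X$ for the composition.

Since $X'\to X$ has degree at most $d$, the group $\pi_1(X')$ contains every $d!$--th power in $\pi_1(X)$. Thus $G_0<\pi_1(X')$. The deck group of $X''\to X'$ has derived length at most $d$, so $G_d<\pi_1(X'')$. By (\ref{Deep}), $g$ lies in the commutator subgroup of $\pi_1(X'')$. Therefore $A$ lifts to an annulus $A''\subset X''$ whose core is null-homologous.

The surface $p^{-1}(S^\epsilon)$ is norm minimizing, by Lemma~\ref{Taut} and the multiplicativity of the norm. It meets $A''$ exactly in $\partial A''$. The two curves of $\partial A''$ are essential, and they lie on different components, one covering $S_1$ and one covering $S_2$. Since $A\subset W$ and $\epsilon_1=\epsilon_2=1$, the annulus meets both components from the negative side. So Theorem~\ref{Annulus} applies. Choose a cone $\mathcal C_\epsilon$ of $X''$ whose closure contains $p^*[S^\epsilon]$. Then $\mathcal C_\epsilon$ is not fibred.

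It remains to see that these cones are distinct. If $\epsilon\ne\epsilon'$, then $[S^\epsilon]+[S^{\epsilon'}]$ is represented by two copies of each component on which the signs agree. Hence
$$x\big([S^\epsilon]+[S^{\epsilon'}]\big)<x([S^\epsilon])+x([S^{\epsilon'}]),$$
and the same inequality holds after pulling back to $X''$. The norm is linear on the closure of a cone, so $\mathcal C_\epsilon\ne\mathcal C_{\epsilon'}$. Thus $X''$ has at least $2^{k-2}\ge n$ non-fibred faces.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag0} I. Agol, \emph{Tameness of hyperbolic $3$--manifolds}, arXiv:math/0405568.

\bibitem{Ag1} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.

\bibitem{Ag2} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, \emph{$3$--manifold groups}, EMS Series of Lectures in Mathematics, 2015.

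\bibitem{BC} M. Baker, D. Cooper, \emph{A combination theorem for convex hyperbolic manifolds, with applications to surfaces in $3$--manifolds}, J. Topol. 1 (2008), 603--642.

\bibitem{CG} D. Calegari, D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic $3$--manifolds}, J. Amer. Math. Soc. 19 (2006), 385--446.

\bibitem{Ca} R. Canary, \emph{A covering theorem for hyperbolic $3$--manifolds and its applications}, Topology 35 (1996), 751--778.

\bibitem{CDW} E. Chesebro, J. DeBlois, H. Wilton, \emph{Some virtually special hyperbolic $3$--manifold groups}, Comment. Math. Helv. 87 (2012), 727--787.

\bibitem{CF} D. Cooper, D. Futer, \emph{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic $3$--manifolds}, Geom. Topol. 23 (2019), 241--298.

\bibitem{DR} N. Dunfield, D. Ramakrishnan, \emph{Increasing the number of fibered faces of arithmetic hyperbolic $3$--manifolds}, Amer. J. Math. 132 (2010), 53--97.

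\bibitem{EN} D. Eisenbud, W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, 1985.

\bibitem{G1} D. Gabai, \emph{Foliations and the topology of $3$--manifolds}, J. Differential Geom. 18 (1983), 445--503.

\bibitem{G2} D. Gabai, \emph{Foliations and the topology of $3$--manifolds II}, J. Differential Geom. 26 (1987), 461--478.

\bibitem{G3} D. Gabai, \emph{Foliations and the topology of $3$--manifolds III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{Gi} R. Gitik, \emph{Ping-pong on negatively curved groups}, J. Algebra 217 (1999), 65--72.

\bibitem{HW} F. Haglund, D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{J} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series 43, 1980.

\bibitem{KM} J. Kahn, V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012), 1127--1190.

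\bibitem{LR} D. Long, A. Reid, \emph{Finding fibre faces in finite covers}, Math. Res. Lett. 15 (2008), 521--524.

\bibitem{Ma} B. Maskit, \emph{Kleinian groups}, Springer, 1988.

\bibitem{Ni} Y. Ni, \emph{Dehn surgeries that yield fibred $3$--manifolds}, Math. Ann. 344 (2009), 863--876.

\bibitem{PW} P. Przytycki, D. Wise, \emph{Mixed $3$--manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018), 319--347.

\bibitem{Sc} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565.

\bibitem{Sun} H. Sun, \emph{Virtual homological torsion of closed hyperbolic $3$--manifolds}, J. Differential Geom. 100 (2015), 547--583.

\bibitem{SS} P. Susskind, G. Swarup, \emph{Limit sets of geometrically finite hyperbolic groups}, Amer. J. Math. 114 (1992), 233--250.

\bibitem{T} W. Thurston, \emph{A norm for the homology of $3$--manifolds}, Mem. Amer. Math. Soc. 59 (1986), no.~339, 99--130.

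\bibitem{WZ} H. Wilton, P. Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010), 29--45.

\bibitem{Wi} D. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, 2021.

\bibitem{Wo} J. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. 46 (1971), 257--273.

\end{thebibliography}

\end{document}
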